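\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\po}{\textup{PO}}
\newcommand{\uph}{\textup{H}}
\newcommand{\upl}{\textup{L}}

\title[Volume rigidity for cocycles via barycenters]{Volume rigidity for Zimmer's cocycles of hyperbolic lattices via barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
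Moraschini and Savini proved that the volume of a measurable cocycle $\Gamma\times X\to\po^\circ(n,1)$, where $\Gamma<\po^\circ(n,1)$ is a torsion-free lattice and $n\geq 3$, is at most $\Vol(\Gamma\backslash\hyp^n)$ in absolute value, and they classified the cocycles for which equality holds. We give a short proof of their theorem. By Stokes' theorem, the volume is the integral of the Jacobian of the barycentric extension of the boundary map. By the Cauchy--Schwarz inequality, this Jacobian has absolute value at most one, and equality at a single point forces the boundary map to be M\"obius. The proof uses neither regular ideal simplices nor the continuous cohomology of $\po(n,1)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

By the theorems of Mostow~\cite{Mos} and Prasad~\cite{Pra}, a finite-volume hyperbolic manifold of dimension $n\geq3$ is determined by its fundamental group. Two later proofs obtain this from the equality case of an inequality between volumes. The proof of Gromov and Thurston~\cite{Thu} rests on the theorem of Haagerup and Munkholm~\cite{HM} that the simplices of maximal volume are exactly the regular ideal ones. The proof of Besson, Courtois and Gallot~\cite{BCG} rests on a Jacobian estimate for \emph{natural maps}, which are built from the barycenter of Douady and Earle~\cite{DE}.

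Both methods apply to representations of lattices. Francaviglia and Klaff~\cite{FK} proved volume rigidity with natural maps, and Bucher, Burger and Iozzi~\cite{BBI} proved it with regular simplices, for a volume defined by bounded cohomology. The definitions were later shown to agree~\cite{Kim}.

For measurable cocycles, the first method was developed by Bader, Furman and Sauer~\cite{BFS} in the setting of couplings, and by Moraschini and Savini~\cite{MS,MS2} in general. The second was developed by Savini~\cite{Sav}, whose paper is the closest to this one. Assuming that the slices of the boundary map are atomless, he constructs their natural maps and proves rigidity for a different invariant, the \emph{natural volume}, which is by definition the integral of the unsigned Jacobian. He states this for uniform lattices and remarks that uniformity is not essential. In~\cite{Sav2} he applies natural maps, together with the Euler number of~\cite{BFS}, to integrable self-couplings of complex hyperbolic lattices.

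\subsection{Volume rigidity for measurable cocycles}

We give a new proof of the following theorem. The definitions are recalled in Section~\ref{sec:cocycles}.

\begin{teor}[{Moraschini--Savini \cite[Theorem 1.1]{MS}}]\label{teor:main}
Let $n\geq3$, let $\Gamma<\po^\circ(n,1)$ be a torsion-free lattice, uniform or not, and put $M=\Gamma\backslash\hyp^n$. Let $(X,\mu)$ be a standard Borel probability $\Gamma$-space, and let $\sigma\colon\Gamma\times X\to\po^\circ(n,1)$ be a measurable cocycle with an essentially unique boundary map $\phi\colon\sph\times X\to\sph$. Then
\[
|\Vol(\sigma)|\leq\Vol(M) .
\]
Equality holds if and only if there is a measurable map $f\colon X\to\po(n,1)$ with essentially constant sign such that
\begin{equation}\label{eq:cohomologous}
f(\gamma x)^{-1}\sigma(\gamma,x)f(x)=\gamma\qquad\text{for all $\gamma\in\Gamma$ and almost all $x\in X$,}
\end{equation}
that is, $\sigma$ is cohomologous via $f$ to the standard lattice embedding.
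\end{teor}

The proof in~\cite{MS} has five main ingredients, all but the fourth drawn from~\cite{BBI}: the computation of $\uph^n_{cb}(\po(n,1);\R_\varepsilon)$; the compatibility of two transfer maps, through the de Rham and van Est isomorphisms; the passage from an almost everywhere identity to a pointwise one; the Haagerup--Munkholm theorem; and the classification of measurable maps that preserve regular ideal simplices. We use none of these. From bounded cohomology we need only the facts that enter the definition of $\Vol(\sigma)$, and we prove all the estimates in full.

The theorem follows from one formula. Write $\phi_x=\phi(\cdot,x)$, and let $\nu_y$ be the visual measure seen from $y\in\hyp^n$. Let $X'$ be the set of $x\in X$ for which the measures $(\phi_x)_*\nu_y$ have no atoms. For $x\in X'$, let $F_x(y)\in\hyp^n$ be the barycenter of $(\phi_x)_*\nu_y$.

\begin{prop}\label{prop:formula}
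In the setting of Theorem~\ref{teor:main}, let $D\subset\hyp^n$ be a Borel fundamental domain for $\Gamma$. Then
\[
\Vol(\sigma)=\int_D\int_{X'}\Jac F_x(y)\,d\mu(x)\,dy ,
\]
where $\Jac$ is the signed Jacobian.
\end{prop}

Indeed, $|\Jac F_x|\leq1$, and equality at one point makes $\phi_x$ an isometry. The difficulty in the formula is that $\sigma$ satisfies no integrability condition, so we have no bound on the differential of $F_x$. We avoid it by straightening $F_x$ with a homotopy of \emph{measures}. The barycenters of these measures sweep out a volume that is bounded independently of $x$, by the same estimate that bounds $\Jac F_x$. We can then integrate over $X$, and the same bound disposes of the cusps.

To our knowledge, Proposition~\ref{prop:formula} is new in this generality. The tools are not. The inequalities of Section~\ref{sec:technical} are due to Besson, Courtois and Gallot, and the maps $F_x$ are those of~\cite{Sav}. Our homotopy is modelled on the barycentric straightening of Lafont and Schmidt~\cite{LS}, which Kim and Kim~\cite{KK} adapted to non-compact manifolds. Lemma~\ref{lem:atoms} is an instance of double ergodicity with coefficients~\cite{BM}, and cycles with small boundary go back to Gromov~\cite{Gro}. We do not discuss the separate theorem of~\cite{MS} on surface groups.

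\subsection*{Plan of the paper}
Section~\ref{sec:cocycles} recalls cocycles and their volume. Section~\ref{sec:technical} proves the Jacobian estimate. Section~\ref{sec:volume} proves Proposition~\ref{prop:formula} and then Theorem~\ref{teor:main}.

\section{Zimmer's cocycles and their volume}\label{sec:cocycles}

Throughout, $n\geq3$, $G=\po(n,1)$ is the isometry group of $\hyp^n$, and $G^+=\po^\circ(n,1)$. The \emph{sign} of $g\in G$ is $+1$ if $g\in G^+$ and $-1$ otherwise. We write $\omega$ for the volume form of $\hyp^n$ and of $M$.

\subsection{Visual measures}

We use the ball model, with origin $o$ and boundary $\sph$. Let $B(y,\xi)$ be the Busemann function of $\xi\in\sph$, normalized by $B(o,\xi)=0$. Its gradient in $y$ is a unit vector, and its Hessian is $\mathrm{Id}-\nabla B\otimes\nabla B$. Identifying $T_o\hyp^n$ isometrically with $\R^n$, we have $\nabla B(o,\xi)=-\xi$.

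Let $\nu$ be the round probability measure on $\sph$. The visual measure at $y$ is
\[
\nu_y=W_y^2\,\nu,\qquad W_y=e^{-(n-1)B(y,\cdot)/2} .
\]
It satisfies $g_*\nu_y=\nu_{gy}$ for $g\in G$. Under $\nu_y$, the vector $\nabla B(y,\cdot)$ is uniformly distributed on the unit sphere of $T_y\hyp^n$. Hence the smooth map $W\colon\hyp^n\to\upl^2(\nu)$ satisfies
\begin{equation}\label{eq:W}
\|W_y\|=1,\qquad\|d_yW(e)\|=\frac{|e|}{\kappa},\qquad\text{where }\kappa=\frac{2\sqrt n}{n-1} .
\end{equation}
We call a Borel map $\psi\colon\sph\to\sph$ \emph{atomless} if $\psi_*\nu$ has no atoms. The same then holds for every $\psi_*\nu_y$.

\subsection{Cocycles and boundary maps}

The group $\Gamma$ acts on $X$ preserving $\mu$. We do not assume that the action is free or ergodic. A \emph{measurable cocycle} is a measurable map $\sigma\colon\Gamma\times X\to G^+$ with $\sigma(\gamma_1\gamma_2,x)=\sigma(\gamma_1,\gamma_2x)\sigma(\gamma_2,x)$ almost everywhere. A \emph{boundary map} is a measurable map $\phi\colon\sph\times X\to\sph$ with $\phi(\gamma\xi,\gamma x)=\sigma(\gamma,x)\phi(\xi,x)$ almost everywhere. We choose $\phi$ Borel. After discarding an invariant null subset of $X$, we have, for all $\gamma$ and $x$,
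\begin{equation}\label{eq:slices}
\phi_{\gamma x}=\sigma(\gamma,x)\circ\phi_x\circ\gamma^{-1}\qquad\text{$\nu$-almost everywhere.}
\end{equation}

\subsection{Definition of volume}

Let $\Vol_n(a_0,\dots,a_n)$ be the signed volume of the geodesic simplex with vertices $a_i\in\hyp^n\cup\sph$. This is a bounded $G^+$-invariant Borel cocycle. The function
\[
(\xi_0,\dots,\xi_n)\longmapsto\int_X\Vol_n(\phi_x\xi_0,\dots,\phi_x\xi_n)\,d\mu(x)
\]
is a cocycle in $\upl^\infty((\sph)^{n+1})^\Gamma$, so it defines a class in $\uph^n_b(\Gamma;\R)\cong\uph^n_b(M;\R)$.

We make this class explicit. Integration against the visual measures at the vertices of a simplex is a chain map from $\upl^\infty((\sph)^{\bullet+1})$ to the bounded singular cochains of $\hyp^n$. It is $\Gamma$-equivariant and extends the identity of $\R$. Both complexes are strong resolutions by relatively injective $\Gamma$-modules, so this map induces the canonical isomorphism (see \cite[Sections 7.2 and 7.5]{Mon} and \cite[Chapters 4 and 5]{Fri}). For a Borel map $\psi\colon\sph\to\sph$ and a singular $n$-simplex $s$ of $\hyp^n$ with vertices $y_0,\dots,y_n$, put
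\[
u_\psi(s)=\int\Vol_n(\psi\xi_0,\dots,\psi\xi_n)\,d\nu_{y_0}(\xi_0)\cdots d\nu_{y_n}(\xi_n) .
\]
Our class is then represented by the bounded cocycle $u=\int_Xu_{\phi_x}\,d\mu(x)$, which is $\Gamma$-invariant and so descends to $M$.

Fix a compact core $N\subset M$ with horospherical boundary, and let $E$ be the closure of $M\setminus N$. (If $M$ is closed, then $N=M$ and $E=\emptyset$.) The components of $E$ have amenable fundamental groups, so $\uph^k_b(E;\R)=0$ for $k\geq1$~\cite{Gro}. Hence $[u]$ lifts uniquely to $\uph^n_b(M,E;\R)$. The \emph{volume} $\Vol(\sigma)$ is the value of this lift on the fundamental class of $(M,E)$ \cite[Section 5]{MS}.

Concretely, choose a bounded $(n-1)$-cochain $b$ on $E$ with $\delta b=u|_E$, and extend it by zero to $M$. The lift is represented by $u-\delta b$. Therefore
\begin{equation}\label{eq:volume}
\Vol(\sigma)=u(z)-b(\partial z)
\end{equation}
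for every real relative fundamental cycle $z$ of any compact core containing $N$.

\section{A technical lemma on barycenters}\label{sec:technical}

We begin with the inequality of \cite[Appendix B]{BCG}. It reduces to three variables, which explains the hypothesis $n\geq3$.

\begin{lem}\label{lem:algebra}
If $h_1,\dots,h_n\in[0,1)$ have sum $1$, then
\[
\prod_{i=1}^n\frac{\sqrt{h_i}}{1-h_i}\leq\Big(\frac{\sqrt n}{n-1}\Big)^n .
\]
\end{lem}

\begin{proof}
Fix $0<\eta\leq1/n$. It suffices to show that, on the compact set where $\sum h_i=1$ and all $h_i\geq\eta$, every maximum point of the product has equal coordinates. Let $a,b,c$ be three coordinates of a maximum point, and put $s=a+b+c\leq1$ and $p=\sqrt{abc}$. Since $(ab+bc+ca)^2\geq3abc(a+b+c)$,
\[
\frac{(1-a)(1-b)(1-c)}{\sqrt{abc}}=\frac{1-s+(ab+bc+ca)-p^2}{p}\geq\frac{1-s}{p}+\sqrt{3s}-p ,
\]
with equality when $a=b=c$. For fixed $s$, the right-hand side is strictly decreasing in $p$, and $p$ is largest exactly when $a=b=c$. So if $a,b,c$ were not all equal, replacing each by $s/3$ would increase the product.
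\end{proof}

Let $m\neq0$ be a finite positive measure on $\sph$ without atoms. The function $y\mapsto\int B(y,\xi)\,dm(\xi)$ has positive definite Hessian, because $m$ is not carried by the two ends of a geodesic. Its slope along any geodesic ray tends to $m(\sph)>0$, by dominated convergence. It therefore has a unique critical point, its minimum, called the \emph{barycenter} $\bary(m)$. We have $\bary(g_*m)=g\bary(m)$ for $g\in G$, and $\bary(\nu_y)=y$ by symmetry.

Now let $(Z,\zeta)$ be a finite measure space, and let $\Psi\colon Z\to\sph$ be a measurable map such that $\Psi_*\zeta$ has no atoms. Define
\[
\beta\colon\upl^2(\zeta)\setminus\{0\}\to\hyp^n,\qquad\beta(w)=\bary\big(\Psi_*(w^2\zeta)\big) .
\]
The function $(w,y)\mapsto\int B(y,\Psi)\,w^2\,d\zeta$ is smooth, so $\beta$ is smooth by the implicit function theorem. The next lemma is the calibration inequality of~\cite{BCG}.

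\begin{lem}\label{lem:jacobian}
For $w\neq0$ and $w_1,\dots,w_n$ in $\upl^2(\zeta)$,
\[
\big|\omega\big(d_w\beta(w_1),\dots,d_w\beta(w_n)\big)\big|\leq\prod_{j=1}^n\frac{\kappa\,\|w_j\|}{\|w\|} .
\]
If the two sides are equal and non-zero, then the components of the vector-valued function $\nabla B(\beta(w),\Psi)\,w$ lie in the span of $w_1,\dots,w_n$.
\end{lem}

\begin{proof}
Since $\beta$ is invariant under scaling, we may assume that $\|w\|=1$. Put $v=\nabla B(\beta(w),\Psi)$, a function from $Z$ to the unit sphere of $T_{\beta(w)}\hyp^n$. Differentiating the equation $\int v\,w^2\,d\zeta=0$ in the direction $w_j$ gives
\[
(\mathrm{Id}-H)\,d_w\beta(w_j)=-2\int v\,w\,w_j\,d\zeta,\qquad\text{where }H=\int v\otimes v\;w^2\,d\zeta .
\]
Let $v_i$ be the components of $v$ in an orthonormal eigenbasis of $H$. The eigenvalues of $H$ are $h_i=\|v_iw\|^2$. They have sum $1$, and $h_i<1$ because the Hessian $\mathrm{Id}-H$ is positive definite. The left-hand side in the statement is thus
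\[
\frac{2^n\,\big|\det\big(\langle v_iw,w_j\rangle\big)_{i,j}\big|}{\prod_i(1-h_i)}
\;\leq\;2^n\prod_i\frac{\sqrt{h_i}}{1-h_i}\prod_j\|w_j\|
\;\leq\;\kappa^n\prod_j\|w_j\| .
\]
For the first step, the determinant is the inner product of $v_1w\wedge\dots\wedge v_nw$ and $w_1\wedge\dots\wedge w_n$, and we apply the inequalities of Cauchy--Schwarz and Hadamard. The second step is Lemma~\ref{lem:algebra}. If equality holds with a non-zero value, the two wedge products are non-zero and proportional. The two families then span the same subspace.
\end{proof}

The \emph{natural map} of an atomless map $\psi$ is $F_\psi(y)=\bary(\psi_*\nu_y)$. For $g,h\in G$ we have $F_{g\psi h}=gF_\psi h$ and $F_g=g$.

\begin{cor}\label{cor:natural}
The map $F_\psi$ is smooth and $|\Jac F_\psi|\leq1$. If $|\Jac F_\psi(y)|=1$ at some point $y$, then $\psi$ agrees almost everywhere with an element of $G$.
\end{cor}

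\begin{proof}
Take $(Z,\zeta)=(\sph,\nu)$ and $\Psi=\psi$, so that $F_\psi=\beta\circ W$. The inequality follows from \eqref{eq:W} and Lemma~\ref{lem:jacobian}, with $w=W_y$ and $w_j=d_yW(e_j)$ for an orthonormal basis $(e_j)$.

Suppose that equality holds at $y$. Composing $\psi$ with isometries on both sides, we may assume that $y=F_\psi(y)=o$. Then $w=1$, $w_j(\xi)=\frac{n-1}{2}\langle\xi,e_j\rangle$ and $\nabla B(o,\psi(\xi))=-\psi(\xi)$. By Lemma~\ref{lem:jacobian}, there is a matrix $A$ with $\psi(\xi)=A\xi$ almost everywhere. Since $|A\xi|=1$ for almost every unit vector $\xi$, the matrix $A$ is orthogonal.
\end{proof}

\section{Volume of cocycles and natural maps}\label{sec:volume}

\subsection{Slices of the boundary map}

The set $X'$ consists of those $x$ for which $\phi_x$ is atomless, that is, for which the number
\[
\alpha(x)=(\nu\otimes\nu)\{(\xi,\xi'):\phi_x\xi=\phi_x\xi'\}
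\]
vanishes. It is measurable, and it is $\Gamma$-invariant by \eqref{eq:slices}. For $x\in X'$ we have $F_x=F_{\phi_x}$.

\begin{lem}\label{lem:atoms}
For almost every $x\notin X'$, the map $\phi_x$ is essentially constant.
\end{lem}

\begin{proof}
We use Mautner's argument. Fix distinct points $\xi_\pm\in\sph$, and let $(a_t)$ be the group of translations along the geodesic joining them. Let $Q(g,x)$ be $1$ if $\phi_x(g\xi_+)=\phi_x(g\xi_-)$, and $0$ otherwise. By \eqref{eq:slices}, $Q$ is a function on the finite measure space $\Gamma\backslash(G^+\times X)$. The group $G^+$ acts unitarily on $\upl^2$ of this space by right translations, and $(a_t)$ fixes $Q$.

If $h$ lies in the horospherical subgroup of $\xi_+$ or of $\xi_-$, then $a_{-t}ha_t\to1$ as $t$ tends to one of $\pm\infty$. So $\|hQ-Q\|=\|a_{-t}ha_tQ-Q\|\to0$, and $h$ fixes $Q$. These two subgroups generate $G^+$. Hence $Q(\cdot,x)$ is essentially constant for almost every $x$. Since $G^+$ is transitive on pairs of distinct points, $\alpha(x)\in\{0,1\}$ for such $x$. Finally, $\alpha(x)=1$ means that $\phi_x$ is essentially constant.
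\end{proof}

\subsection{Straightening a natural map}

For a smooth simplex $\tau$, let $\Lip(\tau)$ be the maximum of the norm of its differential. The point of the next lemma is that $C$ does not depend on $\psi$.

\begin{lem}\label{lem:homotopy}
There is a constant $C=C(n)$ and, for each atomless $\psi$, a cochain $p_\psi$ on the smooth $(n-1)$-simplices of $\hyp^n$, such that:
\begin{enumerate}
\item $\int_sF_\psi^*\omega-u_\psi(s)=p_\psi(\partial s)$ for every smooth $n$-simplex $s$;
\item $|p_\psi(\tau)|\leq C(1+\Lip\tau)^{n-1}$;
\item $p_{g\psi h^{-1}}(h\tau)=p_\psi(\tau)$ for all $g,h\in G^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a simplex with vertices $y_i$, write $z_i=F_\psi(y_i)$. We compare both terms in (1) with $\Vol_n(z_0,\dots,z_n)$.

For a smooth simplex $\tau\colon\Delta^k\to\hyp^n$, define $K_\tau\colon[0,1]\times\Delta^k\to\hyp^n$ by
\[
K_\tau(r,t)=\bary\Big(r^2\,\psi_*\nu_{\tau(t)}+(1-r)^2\sum_{i=0}^kt_i^2\,\nu_{z_i}\Big) ,
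\]
where the $t_i$ are barycentric coordinates. This construction commutes with taking faces, and $K_\tau(1,\cdot)=F_\psi\circ\tau$. Let $Z$ be the disjoint union of $k+2$ copies of $(\sph,\nu)$, and let $\Psi$ be $\psi$ on the first copy and the identity on the others. Then $K_\tau=\beta\circ w$, where
\[
w(r,t)=\big(rW_{\tau(t)},\ (1-r)t_0W_{z_0},\ \dots,\ (1-r)t_kW_{z_k}\big) .
\]
The $k+2$ coefficients have sum $1$, so $\|w\|^2\geq1/(k+2)$. In particular, $K_\tau$ is smooth. By \eqref{eq:W}, we have $\|\partial_rw\|\leq\sqrt2$, and $\|\partial_ew\|\leq1+\Lip(\tau)/\kappa$ for every unit vector $e$ tangent to $\Delta^k$. For $k=n-1$, Lemma~\ref{lem:jacobian} therefore shows that
\[
p'(\tau)=\int_{[0,1]\times\Delta^{n-1}}K_\tau^*\omega
\]
satisfies a bound of the form (2).

Let $s$ be a smooth $n$-simplex. We claim that $\int_{K_s(0,\cdot)}\omega=\Vol_n(z_0,\dots,z_n)$. For each $j$, choose a hyperplane $\Pi_j$ containing the points $z_i$ with $i\neq j$. The reflection in $\Pi_j$ preserves the corresponding measures $\nu_{z_i}$, so $K_s(0,\cdot)$ maps the $j$-th facet into $\Pi_j$. In the Klein model, the straight-line homotopy from $K_s(0,\cdot)$ to the affine simplex with vertices $z_i$ keeps that facet in $\Pi_j$. The facets thus sweep out no volume, and the claim follows from Stokes' theorem. Applying Stokes' theorem to $K_s$ now gives
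\[
\int_sF_\psi^*\omega-\Vol_n(z_0,\dots,z_n)=p'(\partial s) .
\]

For the other term, put
\[
p''(\tau)=\sum_{j=0}^{n-1}(-1)^j\int\Vol_n(z_0,\dots,z_j,\psi\xi_j,\dots,\psi\xi_{n-1})\,d\nu_{y_0}(\xi_0)\cdots d\nu_{y_{n-1}}(\xi_{n-1}) ,
\]
so that $|p''|\leq n\|\Vol_n\|_\infty$. The cocycle $\Vol_n$ vanishes on the boundary of the standard prism $\sum_j(-1)^j(z_0,\dots,z_j,\psi\xi_j,\dots,\psi\xi_n)$. Integrating this identity in $\xi_0,\dots,\xi_n$ gives
\[
u_\psi(s)-\Vol_n(z_0,\dots,z_n)=p''(\partial s) .
\]
Hence $p_\psi=p'-p''$ satisfies (1) and (2). Property (3) holds because barycenters and visual measures are equivariant, while $\omega$ and $\Vol_n$ are $G^+$-invariant.
\end{proof}

\subsection{The volume as an integral}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
The barycenters defining $F_x$ and $K_\tau$ (for $\psi=\phi_x$) are measurable in $x\in X'$, since each is the unique minimum point of a continuous function that depends measurably on $x$. Their derivatives are limits of difference quotients, so they are measurable too. By Corollary~\ref{cor:natural} and Lemma~\ref{lem:homotopy}(2), we may define
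\[
J(y)=\int_{X'}\Jac F_x(y)\,d\mu(x),\qquad p(\tau)=\int_{X'}p_{\phi_x}(\tau)\,d\mu(x) .
\]
Both are $\Gamma$-invariant, by \eqref{eq:slices}, Lemma~\ref{lem:homotopy}(3) and the invariance of $\mu$, so they descend to $M$. Also $|J|\leq1$. By Lemma~\ref{lem:atoms}, $u_{\phi_x}=0$ for almost every $x\notin X'$. We integrate Lemma~\ref{lem:homotopy}(1) over $X'$ and use \eqref{eq:volume}. This gives
\begin{equation}\label{eq:boundary}
\int_zJ\omega-\Vol(\sigma)=p(\partial z)+b(\partial z)
\end{equation}
for every smooth fundamental cycle $z$ of a compact core containing $N$. If $M$ is closed, then $\partial z=0$ and we are done.

Otherwise, fix $\eta>0$. Each component of $\partial N$ is a closed flat manifold, so it is finitely covered by a torus, by Bieberbach's theorem. It therefore has coverings of arbitrarily large degree by one fixed torus. Pushing forward a smooth fundamental cycle of the torus and dividing by the degree, we obtain a smooth real fundamental cycle $c$ of $\partial N$ with $\|c\|_1<\eta$.

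Let $N_T$ be the closed $T$-neighbourhood of $N$, which is again a compact core. The normal flow $\partial N\to\partial N_T$ multiplies lengths by $e^{-T}$. For large $T$, it thus carries $c$ to a fundamental cycle $c_T$ of $\partial N_T$ whose simplices are all $1$-Lipschitz. Triangulate $N_T$ smoothly, and add a smooth $n$-chain in $\partial N_T$ to the resulting fundamental cycle to obtain one, $z$, with $\partial z=c_T$. Since $n$-forms vanish on $\partial N_T$, we have $\int_zJ\omega=\int_{N_T}J\omega$. By \eqref{eq:boundary} and Lemma~\ref{lem:homotopy}(2),
\[
\Big|\int_{N_T}J\omega-\Vol(\sigma)\Big|\leq\big(2^{n-1}C+\|b\|_\infty\big)\,\eta .
\]
Letting $T\to\infty$ and then $\eta\to0$, we obtain $\Vol(\sigma)=\int_MJ\omega$.
\end{proof}

\subsection{Rigidity of maximal cocycles}

\begin{proof}[Proof of Theorem~\ref{teor:main}]
Proposition~\ref{prop:formula} and Corollary~\ref{cor:natural} give
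\[
|\Vol(\sigma)|\leq\mu(X')\Vol(M)\leq\Vol(M) .
\]

Suppose that $\Vol(\sigma)=\varepsilon\Vol(M)$ with $\varepsilon\in\{\pm1\}$. Then $\mu(X')=1$, and $\Jac F_x(y)=\varepsilon$ for almost every $(y,x)\in D\times X$. By Corollary~\ref{cor:natural}, for almost every $x$ the map $\phi_x$ agrees almost everywhere with some $f(x)\in G$. Then $F_x=f(x)$, so $f(x)$ has sign $\varepsilon$. The map $f$ is measurable, because $x\mapsto f(x)y=F_x(y)$ is measurable for each $y\in\hyp^n$. Finally, \eqref{eq:slices} reads $f(\gamma x)=\sigma(\gamma,x)f(x)\gamma^{-1}$, which is \eqref{eq:cohomologous}.

Conversely, suppose that \eqref{eq:cohomologous} holds for a measurable map $f$ with essentially constant sign $\varepsilon$. Then $(\xi,x)\mapsto f(x)\xi$ is a boundary map for $\sigma$, so it equals $\phi$ by essential uniqueness. Hence $F_x=f(x)$ and $\Jac F_x=\varepsilon$ for almost every $x$. Proposition~\ref{prop:formula} gives $\Vol(\sigma)=\varepsilon\Vol(M)$.
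\end{proof}

\begin{oss}
The uniqueness of $\phi$ was used only in the last paragraph. The inequality, and the rigidity of cocycles attaining it, hold for the volume computed from any boundary map.
\end{oss}

\begin{thebibliography}{Sav20}

\bibitem[BBI13]{BBI} M.~Bucher, M.~Burger and A.~Iozzi, \emph{A dual interpretation of the Gromov--Thurston proof of Mostow rigidity and volume rigidity for representations of hyperbolic lattices}, in: Trends in harmonic analysis, Springer INdAM Ser. 3, 2013, 47--76.

\bibitem[BCG95]{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem[BFS13]{BFS} U.~Bader, A.~Furman and R.~Sauer, \emph{Integrable measure equivalence and rigidity of hyperbolic lattices}, Invent. Math. 194 (2013), 313--379.

\bibitem[BM02]{BM} M.~Burger and N.~Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. 12 (2002), 219--280.

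\bibitem[DE86]{DE} A.~Douady and C.~J.~Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem[FK06]{FK} S.~Francaviglia and B.~Klaff, \emph{Maximal volume representations are Fuchsian}, Geom. Dedicata 117 (2006), 111--124.

\bibitem[Fri17]{Fri} R.~Frigerio, \emph{Bounded cohomology of discrete groups}, Math. Surveys Monogr. 227, Amer. Math. Soc., 2017.

\bibitem[Gro82]{Gro} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982), 5--99.

\bibitem[HM81]{HM} U.~Haagerup and H.~J.~Munkholm, \emph{Simplices of maximal volume in hyperbolic $n$-space}, Acta Math. 147 (1981), 1--11.

\bibitem[Kim14]{Kim} S.~Kim, \emph{On the equivalence of the definitions of volume of representations}, arXiv:1404.3822.

\bibitem[KK15]{KK} S.~Kim and I.~Kim, \emph{Simplicial volume, barycenter method, and bounded cohomology}, arXiv:1503.02381.

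\bibitem[LS06]{LS} J.-F.~Lafont and B.~Schmidt, \emph{Simplicial volume of closed locally symmetric spaces of non-compact type}, Acta Math. 197 (2006), 129--143.

\bibitem[Mon01]{Mon} N.~Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, 2001.

\bibitem[Mos68]{Mos} G.~D.~Mostow, \emph{Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms}, Publ. Math. IH\'ES 34 (1968), 53--104.

\bibitem[MS19a]{MS} M.~Moraschini and A.~Savini, \emph{A Matsumoto--Mostow result for Zimmer's cocycles of hyperbolic lattices}, Transform. Groups (2022), arXiv:1909.00846.

\bibitem[MS19b]{MS2} M.~Moraschini and A.~Savini, \emph{Multiplicative constants and maximal measurable cocycles in bounded cohomology}, arXiv:1912.09731.

\bibitem[Pra73]{Pra} G.~Prasad, \emph{Strong rigidity of $\mathbf{Q}$-rank $1$ lattices}, Invent. Math. 21 (1973), 255--286.

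\bibitem[Sav19]{Sav} A.~Savini, \emph{Natural maps for measurable cocycles of compact hyperbolic manifolds}, J. Inst. Math. Jussieu, doi:10.1017/S1474748021000475, arXiv:1909.07712.

\bibitem[Sav20]{Sav2} A.~Savini, \emph{Integrable tautness of isometries of complex hyperbolic spaces}, arXiv:2003.05237.

\bibitem[Thu79]{Thu} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
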